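\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{theorem:main}}
\newtheorem*{maincorollary}{Corollary \ref{cor:solvable}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aug}{\mathfrak{a}}

\begin{document}

\title[Milnor's invariants and duality]{($n$)-solvability, Milnor's invariants and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otto proved that Milnor's invariants of a link vanish through length $2^{n+2}-1$ when the zero-framed surgery on the link bounds a suitable 4-manifold, such as an ($n$)-solution. That proof depends on the Igusa--Orr computation of the third homology of free nilpotent groups. We give a short proof from textbook facts. The Igusa--Orr computation is replaced by one application of Poincar\'e duality, with coefficients in the quotient $F_k/F_{2k-1}$ of two terms of the lower central series of a free group.
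\end{abstract}

\maketitle

\section{Introduction}

The ($n$)-solvable filtration of Cochran, Orr and Teichner~\cite{COT} measures how close a link is to being slice. Milnor's $\bar\mu$-invariants~\cite{M} are much older obstructions to sliceness. Otto~\cite{Ot} connected the two by the following theorem, and used it to find elements of infinite order in the quotients $\mathcal F^m_{n.5}/\mathcal F^m_{n+1}$ of the filtration when the number $m$ of components is large. Our purpose is to give a simpler proof.

\begin{maintheorem}[Otto]
Let $n\geq 0$, and let $L$ be an $m$-component link whose zero-framed surgery $M_L$ is the boundary of a compact, connected, orientable 4-manifold $W$. Assume that
\begin{itemize}
\item[1.] $H_1(M_L)\cong\Z^m$, and inclusion induces an isomorphism $H_1(M_L)\to H_1(W)$;
\item[2.] $H_2(W)$ is generated by closed, connected, oriented surfaces $\Sigma$ for which the image of $\pi_1(\Sigma)$ lies in $\pi_1(W)^{(n)}$.
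\end{itemize}
Then $\bar\mu_L(I)=0$ whenever $|I|\leq 2^{n+2}-1$.
\end{maintheorem}

The condition $H_1(M_L)\cong\Z^m$ says that the linking numbers of $L$ are zero. It is left implicit in the arXiv version of~\cite{Ot}, but it is used in the proof there and cannot be dropped (Remark~\ref{rem:hopf}). The theorem has an immediate consequence.

\begin{maincorollary}[Otto]
The $\bar\mu$-invariants of an $(n)$-solvable link vanish in all lengths up to $2^{n+2}-1$.
\end{maincorollary}

Let $F$ be the free group of rank $m$ and put $k=2^{n+1}$. The proof in~\cite{Ot} has two stages. The first identifies the $k$th lower central quotient of $\pi_1(W)$ with $F/F_k$, using Dwyer's theorem~\cite{Dw} and a lemma of Cochran and Harvey~\cite{CH}. The second, which is the hard one, passes from $F/F_k$ to $F/F_{2k-1}$ on the boundary. It follows Cochran, Gerges and Orr~\cite[Section 6]{CGO}, who lift the class of $M_L$ in $H_3(F/F_k)$, a version of Orr's invariant~\cite{Or}, through the groups $H_3(F/F_j)$ one index at a time. That each lift exists is deduced from the computation of these groups by Igusa and Orr~\cite{IO}.

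We keep this two-stage plan. For the first stage we give a direct argument, which is the standard obstruction-theoretic form of Dwyer's theorem; see also~\cite{FT}. Our contribution is the proof of the second stage. The kernel $A$ of $F/F_{2k-1}\to F/F_k$ is abelian, so there is a \emph{single} obstruction to the whole lift, and it lies in $H^2(M_L;A)$. Its Poincar\'e dual in $H_1(M_L;A)$ dies in $H_1(F/F_k;A)$, because $M_L$ bounds over $F/F_k$. But the map between these two first homology groups is an isomorphism, by the elementary Lemma~\ref{lemma:H1}. So the obstruction is zero. Nothing has to be known about the group $H_3(F/F_k)$, and none of the results quoted in the previous paragraph is used.

The closest earlier work is~\cite{CGO}, where the conclusion of the second stage is proved and where duality is used to lift by one index. Cha and Orr~\cite{CO} give a one-index lifting criterion for general 3-manifolds. The same doubling of length occurs in Lin's theorem on null $k$-cobordant links~\cite{Lin}, in the work of Heap~\cite{He} and Massuyeau~\cite{Ma} on Morita's homomorphisms, and in Nosaka's comparison of the Orr and Milnor invariants~\cite{No}. We know of no earlier proof of Theorem~\ref{theorem:main} that avoids~\cite{IO}.

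\section{Preliminaries}

Homology has integer coefficients unless others are shown. The \textbf{lower central series} of a group $\Gamma$ is given by $\Gamma_1=\Gamma$ and $\Gamma_{j+1}=[\Gamma,\Gamma_j]$. The \textbf{derived series} is given by $\Gamma^{(0)}=\Gamma$ and $\Gamma^{(j+1)}=[\Gamma^{(j)},\Gamma^{(j)}]$. We have $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$, and hence $\Gamma^{(j)}\subset\Gamma_{2^j}$. Write $\aug_\Gamma$ for the augmentation ideal of $\Z\Gamma$. The identity
\[
[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}
\]
shows by induction that
\begin{equation}\label{eq:aug}
g-1\in\aug_\Gamma^{\,j}\qquad\text{for all } g\in\Gamma_j.
\end{equation}

We use two standard facts about nilpotent groups~\cite[Chapter 5]{MKS}. A homomorphism to a nilpotent group is onto if it is onto on $H_1$. A surjective endomorphism of a finitely generated nilpotent group is injective.

Let $L\subset S^3$ be an ordered, oriented $m$-component link with group $G=\pi_1(S^3-L)$, and let $F$ be free on $x_1,\dots,x_m$. A choice of meridians defines a map $F\to G$ that is an isomorphism on $H_1$. For any $q\geq 2$ we can therefore choose a word $w_i\in F$ representing the $i$th longitude in $G/G_q$. For $I=i_1\dots i_r$ with $2\leq r\leq q$, \textbf{Milnor's invariant} $\bar\mu_L(I)$ is the coefficient of $X_{i_1}\cdots X_{i_{r-1}}$ in the Magnus expansion $x_i\mapsto 1+X_i$ of $w_{i_r}$, taken modulo certain coefficients of lower degree~\cite{M}. Its \textbf{length} is $|I|=r$. By~\eqref{eq:aug}, the expansion of an element of $F_q$ has no terms of degrees $1,\dots,q-1$. Thus
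\begin{equation}\label{eq:milnor}
w_1,\dots,w_m\in F_q\quad\Longrightarrow\quad \bar\mu_L(I)=0\ \text{ for } |I|\leq q.
\end{equation}

Next we recall the obstruction to lifting a homomorphism. An extension $1\to A\to P\to Q\to 1$ with $A$ abelian makes $A$ a $Q$-module by conjugation, and it has a class $e\in H^2(Q;A)$. Let $Y$ be a connected manifold and let $\rho\colon\pi_1(Y)\to Q$ be a homomorphism, induced by a map $f\colon Y\to K(Q,1)$. The \textbf{obstruction class} is $f^*e\in H^2(Y;A)$, with local coefficients. It is natural in $Y$, and
\begin{equation}\label{eq:lift}
\rho \text{ lifts to a homomorphism } \pi_1(Y)\to P\quad\Longleftrightarrow\quad f^*e=0 .
\end{equation}
Indeed, a lift is a splitting of the pulled-back extension, and one exists exactly when $\rho^*e=0$ in $H^2(\pi_1(Y);A)$~\cite[Section IV.3]{Br}. This group injects into $H^2(Y;A)$, since $K(\pi_1(Y),1)$ is obtained from $Y$ by attaching cells of dimension at least three. For the same reason $H_1(Y;A)=H_1(\pi_1(Y);A)$.

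We also use Poincar\'e duality with local coefficients~\cite[Chapter 2]{Wa}: for a closed, connected, oriented 3-manifold $M$ and any $\pi_1(M)$-module $A$, cap product with $[M]$ is an isomorphism $H^2(M;A)\to H_1(M;A)$.

Finally, we need two elementary lemmas, for which we claim no novelty.

\begin{lemma}\label{lemma:hopfian}
Let $q\geq 2$. If homomorphisms $F\to\Gamma\to F/F_q$ are both isomorphisms on $H_1$, then they induce isomorphisms $F/F_q\to\Gamma/\Gamma_q\to F/F_q$.
\end{lemma}

\begin{proof}
Both induced maps are onto, since their targets are nilpotent. Their composite is then a surjective endomorphism of $F/F_q$, so it is injective. Hence the first map is bijective, and so is the second.
\end{proof}

\begin{lemma}\label{lemma:H1}
Let $Q=\Gamma/\Gamma_k$ with $k\geq2$, and let $A$ be a $Q$-module with $\aug_Q^{\,k-1}A=0$. Then $H_1(\Gamma;A)\to H_1(Q;A)$ is an isomorphism.
\end{lemma}

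\begin{proof}
The exact sequence $0\to\aug_\Gamma\to\Z\Gamma\to\Z\to0$ gives, naturally in $\Gamma$,
\[
H_1(\Gamma;A)=\ker\bigl(\aug_\Gamma\otimes_{\Z\Gamma}A\to A\bigr).
\]
So it suffices to show that $\aug_\Gamma\otimes_{\Z\Gamma}A\to\aug_Q\otimes_{\Z Q}A$ is an isomorphism. The kernel of the surjection $\aug_\Gamma\to\aug_Q$ is the ideal generated by the elements $g-1$ with $g\in\Gamma_k$. By~\eqref{eq:aug} it lies in $\aug_\Gamma^{\,k}$. Dividing by it does not change the tensor product, because $uv\otimes a=u\otimes va=0$ for all $u\in\aug_\Gamma$, $v\in\aug_\Gamma^{\,k-1}$ and $a\in A$.
\end{proof}

\section{Main Theorem}

\begin{theorem}[Otto]\label{theorem:main}
Let $n\geq 0$, and let $L$ be an $m$-component link whose zero-framed surgery $M_L$ is the boundary of a compact, connected, orientable 4-manifold $W$. Assume that
\begin{itemize}
\item[1.] $H_1(M_L)\cong\Z^m$, and inclusion induces an isomorphism $H_1(M_L)\to H_1(W)$;
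\item[2.] $H_2(W)$ is generated by closed, connected, oriented surfaces $\Sigma$ for which the image of $\pi_1(\Sigma)$ lies in $\pi_1(W)^{(n)}$.
\end{itemize}
Then $\bar\mu_L(I)=0$ whenever $|I|\leq 2^{n+2}-1$.
\end{theorem}

\begin{proof}
Put $k=2^{n+1}$, $J=\pi_1(M_L)$ and $E=\pi_1(W)$. By the first hypothesis, the maps $F\to G\to J\to E$ are isomorphisms on $H_1$. In particular, abelianization gives a homomorphism $\rho_2\colon E\to F/F_2$ that is an isomorphism on $H_1$. Any lift of it to a quotient $F/F_j$ is again an isomorphism on $H_1$.

\medskip
\noindent\emph{Step 1: $\rho_2$ lifts to $\rho_k\colon E\to F/F_k$.}
Suppose we have a lift $\rho_j\colon E\to F/F_j$ with $2\leq j<k$. The group $P=F/F_{j+1}$ is a central extension of $F/F_j$ by $Z=F_j/F_{j+1}$. Since $H_1(W)$ is free, the obstruction to lifting $\rho_j$ to $P$ lies in
\[
H^2(W;Z)=\operatorname{Hom}(H_2(W),Z).
\]
It is therefore enough to show that it vanishes on each of the surfaces $\Sigma$.

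Write $\pi_1(\Sigma)=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_t[a_t,b_t]\rangle$. The generators map into $(F/F_j)^{(n)}$, so we can lift their images to elements of $P^{(n)}$. This group is abelian, because $P^{(n+1)}\subset P_k=1$. The chosen elements thus satisfy the surface relation and define a lift on $\pi_1(\Sigma)$. By~\eqref{eq:lift} the obstruction vanishes on $\Sigma$. So $\rho_{j+1}$ exists, and induction gives $\rho_k$.

\medskip
\noindent\emph{Step 2: the composite $\rho\colon J\to E\xrightarrow{\rho_k}F/F_k$ lifts to $F/F_{2k-1}$.}
Put $Q=F/F_k$ and $A=F_k/F_{2k-1}$. The group $A$ is abelian, since $[F_k,F_k]\subset F_{2k}$. Let $e\in H^2(Q;A)$ be the class of the extension
\[
1\longrightarrow A\longrightarrow F/F_{2k-1}\longrightarrow Q\longrightarrow 1,
\]
and let $f\colon M_L\to K(Q,1)$ induce $\rho$.

For $g\in Q$, the element $g-1$ acts on $A$ by $a\mapsto[g,a]$. It therefore carries $F_j/F_{2k-1}$ into $F_{j+1}/F_{2k-1}$ for $k\leq j<2k-1$, and so $\aug_Q^{\,k-1}A=0$. By Lemma~\ref{lemma:hopfian}, $\rho$ identifies $Q$ with $J/J_k$. Hence, by Lemma~\ref{lemma:H1},
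\[
f_*\colon H_1(M_L;A)\longrightarrow H_1(Q;A)
\]
is an isomorphism.

Since $\rho$ factors through $E$, the map $f$ extends over $W$. Thus $f_*[M_L]=0$ in $H_3(Q)$, and naturality of the cap product gives
\[
f_*\bigl(f^*e\cap[M_L]\bigr)=e\cap f_*[M_L]=0\quad\text{in } H_1(Q;A).
\]
It follows that $f^*e\cap[M_L]=0$. By Poincar\'e duality $f^*e=0$, and by~\eqref{eq:lift} the lift exists.

\medskip
\noindent\emph{Step 3: the longitudes.}
Lemma~\ref{lemma:hopfian}, applied to the lift from Step 2, shows that $F/F_{2k-1}\to J/J_{2k-1}$ is injective. Let $w_i\in F$ represent the $i$th longitude in $G/G_{2k-1}$. This longitude bounds a disk in $M_L$, so $w_i$ is trivial in $J/J_{2k-1}$. Hence $w_i\in F_{2k-1}$ for every $i$. By~\eqref{eq:milnor}, $\bar\mu_L(I)=0$ for $|I|\leq 2k-1=2^{n+2}-1$.
\end{proof}

By definition~\cite{COT,Ot}, a link $L$ is \textbf{($n$)-solvable} if $M_L$ bounds a 4-manifold that satisfies the two hypotheses above, together with further conditions on how the surfaces are embedded and how they intersect. So we recover the following.

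\begin{corollary}[Otto]\label{cor:solvable}
The $\bar\mu$-invariants of an $(n)$-solvable link vanish in all lengths up to $2^{n+2}-1$.
\end{corollary}

We close with remarks on the hypotheses and on the scope of the argument.

\begin{remark}\label{rem:hopf}
The theorem is false without the condition $H_1(M_L)\cong\Z^m$. The Hopf link has $M_L=S^3=\partial B^4$, so it satisfies all the other hypotheses for every $n$, and yet $\bar\mu_L(12)=\pm1$. Stating the condition loses no case of the theorem, since it is equivalent to the conclusion for $|I|=2$.
\end{remark}

\begin{remark}
Step 2 uses $W$ only to know that $f_*[M_L]=0$. It thus proves the following implication, due to Cochran, Gerges and Orr~\cite{CGO}, for every $k\geq2$. Let $M$ be a closed, connected, oriented 3-manifold, and let $\rho\colon\pi_1(M)\to F/F_k$ be onto with kernel $\pi_1(M)_k$. If $[M]$ maps to zero in $H_3(F/F_k)$, then $\rho$ lifts to $F/F_{2k-1}$.
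\end{remark}

\begin{remark}
The argument also shows where the number $2k-1$ comes from. The group $F_k/F_l$ is abelian for $k<l\leq 2k$ and is annihilated by $\aug_Q^{\,l-k}$, but Lemma~\ref{lemma:H1} requires $l-k\leq k-1$. The bound is optimal: Otto~\cite{Ot} shows that iterated Bing doubles of the Hopf link give ($n$)-solvable links with a nonzero invariant of length $2^{n+2}$.
\end{remark}

\end{document}
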